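\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\RN{\mathbb{R}^N}
\def\M{\mathcal{M}}
\def\e{\varepsilon}
\def\bu{\bar{u}}
\def\one{\mathbf{1}}

\begin{document}

\title[The Fujita dichotomy for an arbitrary nonlinearity]{The Fujita dichotomy for an arbitrary continuous nonlinearity, and its failure for diffusions of low order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small positive solutions of $\partial_tu+(-\Delta)^{\theta/2}u=f(u)$ in $\RN$, where $f$ is continuous and nonnegative and $f(0)=0$.
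No monotonicity, convexity or scaling condition is imposed.
For $\theta=2$ we prove that a positive solution can tend to zero if and only if $\int_0^1f(s)s^{-2-2/N}ds<\infty$.
This determines when the hair-trigger effect occurs and, under a standard condition at infinity, when all positive solutions blow up.
Divergence of the corresponding integral excludes decay for every $0<\theta\le2$.
The converse, however, is false for $\theta<(N+2)/(N+1)$.
The proofs use barriers obtained by composing a solution of the linear equation with a nonlinear map, together with an energy identity.
\end{abstract}
\maketitle

\section{Introduction and main results}
This paper concerns the fate of small solutions of
\begin{equation}\label{P}
\begin{cases}
\partial_tu+Lu=f(u) & \textrm{in}\ \RN\times(0,\infty),\\
u(x,0)=\phi(x) & \textrm{in}\ \RN.
\end{cases}
\end{equation}
Here $N\ge1$, $L:=(-\Delta)^{\theta/2}$, $0<\theta\le2$ and $0\le\phi\in L^\infty(\RN)$.
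Our only standing assumption is
\begin{equation}\label{F1}
f\in C[0,\infty),\qquad f\ge0,\qquad f(0)=0.\tag{F1}
\end{equation}
We write $\gamma:=N/\theta$ and
\[
I(\lambda):=\int_0^{\lambda}\frac{f(s)}{s^{2+\theta/N}}\,ds\in[0,\infty].
\]
This integral has a simple meaning.
Let $G$ be the fundamental solution of $\partial_t+L$.
By scaling, the set $\{(x,t)\,|\ G(x,t)>s\}$ has measure $cs^{-1-\theta/N}$.
Hence
\[
\frac1m\iint_{\{mG<\lambda\}}f(mG)\,dxdt=c'm^{\theta/N}I(\lambda).
\]
So, as long as $u$ stays close to $mG$, the number $m^{\theta/N}I(\lambda)$ measures the relative increase of mass.

We first recall the power case, which is due to Fujita~\cite{F66}, Hayakawa~\cite{H73}, Sugitani~\cite{S75} and Kobayashi-Sirao-Tanaka~\cite{KST77}. See also Weissler~\cite{W81}.
\begin{proposition}
Let $f(s)=s^p$, $p>1$. Then the following hold:\\
(i)(Existence) If $p>1+\theta/N$, then (\ref{P}) has a positive global solution.\\
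(ii)(Nonexistence) If $p\le1+\theta/N$, then every nontrivial solution blows up in finite time.
\end{proposition}
The same exponent governs the hair-trigger effect for monostable equations. See Aronson-Weinberger~\cite{AW78}, and Alfaro~\cite{A17} for nonlocal dispersal.

The integral $I$ appears in \cite{KST77} for $\theta=2$.
There, blow-up is deduced from $I(1)=\infty$ together with a scaling inequality of the form $f(\lambda\mu)\ge c\mu^{1+2/N}f(\lambda)$, and global existence is deduced from $I(1)<\infty$ together with monotonicity assumptions.
Laister-Sier\.z\c ega~\cite{LS21} proved the following dichotomy.
\begin{proposition}\label{PLS}
Let $f$ be convex, nondecreasing and locally Lipschitz, with $f(0)=0$ and $\int_1^\infty ds/f(s)<\infty$.
Assume that there are $c,\mu_0>0$ and a function $g>0$ such that $\int_{\mu_0}^\infty d\mu/g(\mu)<\infty$ and
\begin{equation}\label{S}
f(\lambda\mu)\ge g(\mu)f(\lambda)\quad\textrm{for}\ \mu\ge\mu_0,\ 0<\lambda\mu<c.
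\end{equation}
Then all nontrivial solutions of (\ref{P}) blow up if and only if $I(1)=\infty$.
\end{proposition}
In the introduction of \cite{LS21} the problem for general continuous $f$ is stated to be open, already for $\theta=2$.
The last section of that paper asks whether convexity and (\ref{S}) can be removed.
Recent works such as \cite{CFGL26,CFL26,MP26} give semigroup criteria on much more general spaces.
To our knowledge, none of them decides the problem for an arbitrary $f$, even in $\RN$.
An elliptic counterpart is known: Alarc\'on-Garc\'ia-Meli\'an-Quaas~\cite{AGQ16} characterized by an integral test the continuous positive $f$ for which $-\Delta u=f(u)$ has a positive supersolution in an exterior domain.

The difficulty is that $f$ may consist of tall narrow spikes.
Then the integral may diverge for every monotone majorant of $f$ and converge for every monotone minorant.
Moreover, a bound on $u$ gives no useful bound on $f(u)$, and a spike can hold the maximum of $u$ at a fixed level.

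Let $S(t)\phi:=G(\cdot,t)*\phi$ and $B(R):=\{x\in\RN|\ |x|<R\}$.
\begin{definition}
A global solution of (\ref{P}) is a function $u\ge0$ which is bounded on $\RN\times(0,T)$ for each $T<\infty$ and satisfies
\[
u(t)=S(t)\phi+\int_0^tS(t-\tau)f(u(\tau))\,d\tau\quad\textrm{for}\ t>0.
\]
It is nontrivial if $\phi\not\equiv0$.
We say that $u$ invades if there is $b>0$ such that
\begin{equation}\label{inv}
\liminf_{t\to\infty}\inf_{x\in B(R)}u(x,t)\ge b\quad\textrm{for every}\ R>0.
\end{equation}
\end{definition}
If $f$ is locally Lipschitz, then the solution is unique, and nonexistence of a global solution means blow-up in finite time.

Our first two theorems are quantitative, and their constants do not depend on $f$.
\begin{theorem}[{\bf Convergent case}]\label{A}
Let $N\ge1$ and $\theta=2$. There is $c_0=c_0(N)>0$ with the following property.
Assume (\ref{F1}), and let $m,T>0$ satisfy
\[
m^{2/N}I\bigl(2mG(0,T)\bigr)\le c_0.
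\]
If $\phi\le mG(\cdot,T)$, then (\ref{P}) has a global solution with $u(t)\le2mG(\cdot,T+t)$ for $t>0$.
\end{theorem}

\begin{theorem}[{\bf Divergent case}]\label{B}
Let $N\ge1$ and $0<\theta\le2$. There are $c_1,C_1>0$, depending only on $N$ and $\theta$, with the following property.
Assume (\ref{F1}), let $R>0$, and suppose that $m:=\int_{B(R)}\phi\,dx>0$ satisfies
\[
m^{\theta/N}I\bigl(c_1mR^{-N}\bigr)>C_1.
\]
Then every global solution of (\ref{P}) invades.
In particular, if $I(1)=\infty$, then every nontrivial global solution invades.
\end{theorem}

For statements about blow-up we also need a condition at infinity:
\begin{multline}\label{F2}
f>0\ \textrm{on}\ (0,\infty),\ \textrm{and}\ f(s)\ge f_1(s)\ \textrm{for large $s$, where $f_1$ is positive}\\
\textrm{and nondecreasing and}\ \int^\infty\frac{ds}{f_1(s)}<\infty.\tag{F2}
\end{multline}
\begin{corollary}\label{C}
Assume (\ref{F1}). Let $\theta=2$, or let $0<\theta<2$ and $f$ be nondecreasing near $0$. Then the following hold:\\
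(i)(Extinction) There is a nontrivial global solution with $\|u(t)\|_\infty\to0$ if and only if $I(1)<\infty$.\\
(ii)(Hair-trigger effect) Let $f>0$ on $(0,b)$. Every nontrivial global solution satisfies (\ref{inv}) with this $b$ if and only if $I(1)=\infty$.\\
(iii)(Blow-up) Assume (\ref{F2}). There is no nontrivial global solution if and only if $I(1)=\infty$.
\end{corollary}
\begin{remark}
(i) For $\theta=2$, Corollary~\ref{C} solves the problem for general continuous sources, with no structural condition near zero.
For every $\theta$ it shows that convexity and (\ref{S}) are unnecessary in Proposition~\ref{PLS}.
Remark~\ref{ODE} treats the associated ODE of \cite{LS21}.\\
(ii) Theorems~\ref{A} and \ref{B} are also informative when $I(1)<\infty$.
For $\theta=2$ they locate the threshold between extinction and invasion up to dimensional constants.
\end{remark}

It is natural to expect that Theorem~\ref{A} holds for all $\theta$. It does not.
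\begin{theorem}[{\bf Failure for low order}]\label{D}
Let $N\ge1$ and $0<\theta<(N+2)/(N+1)$.
There is $f\in C^1[0,\infty)$ satisfying (\ref{F1}), (\ref{F2}) and $I(1)<\infty$ such that every nontrivial solution of (\ref{P}) blows up in finite time.
\end{theorem}
We do not know whether the test is valid for all $f$ when $(N+2)/(N+1)\le\theta<2$. See Section~6.

We now describe the method.
Our starting point is the work of Giraudon-Miyamoto~\cite{GM20} on local solvability with singular data, which builds on Fujishima-Ioku~\cite{FI18}.
Their supersolution $\bu$ is, up to a small correction, defined by $\Phi(\bu)=S(t)\Phi(\phi)$, where $\Phi$ is a convex function made from $f$ by integration.
Convexity gives the diffusion error a favorable sign.
We use the same ansatz, but we let the gain from convexity pay for the reaction.
A single function $\Phi$ would suffice if the gradient of the heat kernel never vanished.
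To handle its maximum point we let $\Phi$ depend on the similarity variable, and define $\bu$ by
\begin{equation}\label{ansatz}
\Phi(r,\bu)=\sqrt2\,G(x,t),\qquad \Phi(r,u):=ue^{-W(r,\log u)},\qquad r:=|x|/\sqrt t.
\end{equation}
The differential inequality for $W$ is linear apart from one coefficient, and $f$ enters it as a given function of the independent variable $\log u$.
So $W$ can be built by superposition, and only the integral of $f$ has to be small.
The subsolution behind Theorem~\ref{D} is of the same type: it is a concave function of a modified linear solution.

For Theorem~\ref{B} we need a substitute for Jensen's inequality.
An energy identity bounds $\iint f(u)$ from below in terms of the primitive of $f$, which is always monotone.
That thin reaction zones act through the integral of $f$ is familiar from flame propagation \cite{CV95}.
Energy methods for the Fujita problem go back to Kavian~\cite{K87}.

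Section~2 contains examples and comparison results.
Theorem~\ref{A} is proved in Section~3, Theorem~\ref{B} and Corollary~\ref{C} in Section~4, and Theorem~\ref{D} in Section~5.
Section~6 collects the conclusions and a conjecture.

\section{Examples and preliminaries}
\subsection{Examples}
\begin{example}
(i) Let $\theta=2$, $p>1$, $q>0$ and
\[
f(s):=s^p\exp\left(-s^{-2q}\sin^2(\log s)\right).
\]
Then (\ref{F1}) and (\ref{F2}) hold.
Near zero, $f$ consists of spikes at $s_j=e^{-j\pi}$, of height about $s_j^p$ and width about $s_j^{1+q}$.
Hence $I(1)$ is comparable to $\sum_js_j^{p+q-1-2/N}$, and a nontrivial global solution exists if and only if $p+q>1+2/N$.
Neither the upper envelope $s^p$ nor the lower envelope, which is flat at $0$, detects this threshold.\\
(ii) Let $f$ be nondecreasing, and suppose that $f(s_j)\ge s_j^{1+\theta/N}/j$ along a sequence with $0<s_{j+1}\le s_j/2$.
Then $I(1)=\infty$, however sparse the sequence is.
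\end{example}

\subsection{Fundamental solution}
We use the following standard facts; see \cite{S75} and \cite[Section~2]{GM20}.
The function $G(\cdot,t)$ is smooth, positive and radially nonincreasing, it has mass one, and $G(x,t)=t^{-\gamma}G(t^{-1/\theta}x,1)$.
Since the Fourier transform of $G(\cdot,1)$ is $e^{-|\xi|^\theta}$, the derivatives of $G(\cdot,1)$ and the function $LG(\cdot,1)$ belong to $L^2\cap L^\infty$.
If $\theta<2$, then
\begin{equation}\label{Gtail}
C^{-1}(1+|x|)^{-N-\theta}\le G(x,1)\le C(1+|x|)^{-N-\theta}.
\end{equation}
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N$ and $\theta$.

\subsection{Preliminaries}
A \emph{minorant} is a bounded Lipschitz function $g$ on $\R$ such that $g=0$ on $(-\infty,0]$ and $0\le g\le f$ on $[0,\infty)$.
The problem (\ref{P}) with $g$ in place of $f$ has a unique global solution, which we call the $g$-solution.
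\begin{lemma}\label{comp}
Let $g$ be a minorant.\\
(i) Let $z_i(t)=S(t)\phi_i+\int_0^tS(t-\tau)p_i(\tau)d\tau$, $i=1,2$, with bounded $\phi_i$ and $p_i$.
If $\phi_1\le\phi_2$, $p_1\le g(z_1)$ and $p_2\ge g(z_2)$, then $z_1\le z_2$.
In particular, each global solution of (\ref{P}) dominates the $g$-solutions with smaller data.\\
(ii) A $g$-solution with radially nonincreasing data is radially nonincreasing.\\
(iii) If a bounded function $\bu$ dominates the $g$-solution with data $\phi$ for every minorant $g$, then (\ref{P}) has a global solution $u\le\bu$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a Lipschitz constant of $g$. The formula for $z_i$ is equivalent to
\begin{equation}\label{damp}
z_i(t)=e^{-\Lambda t}S(t)\phi_i+\int_0^te^{-\Lambda(t-\tau)}S(t-\tau)[p_i+\Lambda z_i](\tau)\,d\tau,
\end{equation}
and $g(s)+\Lambda s$ is nondecreasing.
Gronwall's inequality for $\|(z_1-z_2)_+\|_\infty$ gives (i).
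The Picard iteration for (\ref{damp}) preserves radial monotonicity, which gives (ii).
For (iii), take minorants $g_n$ increasing to $f$ locally uniformly.
The $g_n$-solutions increase to a limit $u\le\bu$, which is a solution by dominated convergence.
\end{proof}

The next lemma is a version of the principle that negative energy forces propagation; compare \cite{AW78,MZ17}.
\begin{lemma}\label{nuc}
There is $C_*>0$ such that a global solution $u$ invades whenever, for some $t_0,s,R>0$,
\[
u(t_0)\ge s\ \ \textrm{on}\ B(R)\qquad\textrm{and}\qquad R^\theta s^{-2}\int_0^sf\ge C_*.
\]
\end{lemma}
\begin{proof}
Take a minorant $g$ supported in $[0,s]$ with $\int g\ge\frac12\int_0^sf$. Put $H(v):=\int_0^vg$ and
\[
E(w):=\frac12\|L^{1/2}w\|_2^2-\int_{\RN}H(w)\,dx.
\]
Since $H$ is bounded, $E$ attains its minimum among the functions in $H^{\theta/2}(\RN)$ that vanish outside $B(R)$.
By truncation, some minimizer satisfies $0\le w\le s$.
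Testing with $s\zeta(x/R)$ for a fixed cutoff $\zeta$, we get $E(w)\le Cs^2R^{N-\theta}-cR^N\int g$.
This is negative if $C_*$ is large, so $w\ne0$.

Let $0\le\varphi\in C_c^\infty(\RN)$ and $\e>0$. Then
\[
E(w)\le E\bigl((w-\e\varphi)_+\bigr)\le E(w-\e\varphi).
\]
Hence $\nu:=g(w)-Lw\in H^{-\theta/2}(\RN)$ is a nonnegative measure.
It is not zero. Otherwise the Fourier transform at the origin would give $\int g(w)=0$, so $Lw=0$ and $w=0$.

Let $z$ be the $g$-solution with data $w$. By (\ref{damp}), the difference $d:=z-w$ satisfies
\[
d(t)=\int_0^te^{-\Lambda(t-\tau)}S(t-\tau)\bigl[g(z)-g(w)+\Lambda d+\nu\bigr]d\tau.
\]
Gronwall's inequality for $\|d_-\|_2$ gives $d\ge0$.
It follows that $d(1)\ge e^{-\Lambda}\int_{1/2}^1S(\tau)\nu\,d\tau$, which has a positive lower bound on $B(R)$.
Since $z(1)$ is uniformly continuous, there is $\delta>0$ such that $z(1)\ge w(\cdot-y)$ for all $|y|\le\delta$.

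We have $u(t_0)\ge w$. Iterating the comparison, we obtain $u(t)\ge w(\cdot-y)$ for $t\ge t_0+n$, $|y|\le n\delta$ and $n\in\mathbb N$.
As $u(t)$ is continuous and $w\ne0$, the solution invades.
\end{proof}

\begin{lemma}\label{grow}
(i) If $u$ invades and $f>0$ on $(0,b)$, then (\ref{inv}) holds with this $b$.\\
(ii) Under (\ref{F2}), no global solution invades.
\end{lemma}
\begin{proof}
(i) Let $0<b'<b$. There is $\e\in(0,b')$ such that, for each $\rho$, we have $u(t)\ge\e$ on $B(\rho)$ for all large $t$.
Choose a minorant $g$ which is positive on $[\e,b']$.
The solution of $y'=g(y)$, $y(0)=\e$, reaches $b'$ at some time $t'$.
By Gronwall's inequality, the $g$-solution $z$ with data $\e\one_{B(\rho)}$ satisfies
\[
0\le y(t')-z(t')\le\e e^{\Lambda t'}S(t')[1-\one_{B(\rho)}].
\]
The right-hand side tends to zero locally uniformly as $\rho\to\infty$.
Thus (\ref{inv}) holds for each $b'<b$, and hence for $b$.

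(ii) Suppose that $u$ invades. By (i), for each $M$ there is $t_0$ such that $u(t_0)\ge M$ on $B(1)$.
We have $S(t)\one_{B(1)}\ge c$ on $B(1)$ for $0<t\le1$.
For large $M$, the function $y(t):=\inf_{B(1)}u(t_0+t)$ therefore satisfies $y(t)\ge cM+c\int_0^tf_1(y)\,d\tau$ on $(0,1]$.
This gives $c\le\int_{cM}^\infty ds/f_1(s)$, which is false for large $M$.
\end{proof}

\section{Existence in the convergent case}
In Subsections~3.1--3.3 we assume that $\theta=2$, so that $G(x,t)=(4\pi t)^{-N/2}e^{-r^2/4}$ with $r=|x|/\sqrt t$.

\subsection{Conjugating the heat kernel}
For a function $W(r,v)$ and a number $\beta$, let
\[
\M_\beta W:=-W_{rr}-\frac{N-1}rW_r+2\beta W_{rv}-\beta^2W_{vv}+\beta W_r-\frac{r\beta}2W_v.
\]
\begin{lemma}\label{conj}
Let $W\in C^2([0,\infty)\times\R)$ satisfy $|W|\le\frac12\log2$ and $|W_v|\le\frac12$.
Then (\ref{ansatz}) defines a unique positive function $\bu$, and $G\le\bu\le2G$.
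Let $v:=\log\bu$ and
\begin{equation}\label{beta}
\beta(r,v):=\frac{r/2-W_r}{1-W_v}.
\end{equation}
Then, for $x\ne0$, we have $\partial_{|x|}\bu=-\beta\bu/\sqrt t$ and
\begin{equation}\label{id}
\partial_t\bu-\Delta\bu=\frac{\bu}{t(1-W_v)}\,\M_\beta W.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau:=\log t$. Then (\ref{ansatz}) reads $v-W(r,v)=-\frac N2\tau-\frac{r^2}4+\textrm{const}$, which determines $v=v(r,\tau)$.
The bounds on $\bu$ follow from $e^{|W|}\le\sqrt2$.
With $J:=1-W_v$, differentiation gives
\[
Jv_\tau=-\frac N2,\qquad v_r=-\beta,\qquad Jv_{rr}=-\frac12+W_{rr}-2\beta W_{rv}+\beta^2W_{vv}.
\]
On the other hand,
\[
\frac t{\bu}(\partial_t\bu-\Delta\bu)=v_\tau-v_{rr}-\frac{N-1}rv_r+\beta\Bigl(\frac r2-\beta\Bigr).
\]
Multiply by $J$, and use $Jv_r=-\frac r2+W_r$ and $J(\frac r2-\beta)=W_r-\frac r2W_v$.
The constant terms cancel, and (\ref{id}) follows.
\end{proof}

\subsection{The response to a single spike}
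We construct a function that compensates a unit point mass of the nonlinearity.
The parameter $\ell$ is a regularization scale. In this subsection the second variable is called $\xi$, and
\[
D:=r^2+|\xi|+\ell.
\]
\begin{lemma}\label{kernel}
There are $\delta,C>0$ and continuous functions $k=k_\ell(r,\xi)$ on $[0,\infty)\times\R$, $0<\ell\le1$, with the following properties.\\
(i) The function $k$ is $C^2$ up to the boundary in each of $\{\xi\ge0\}$ and $\{\xi\le0\}$.
Its derivatives of order at most two depend continuously on $\ell$, and they are bounded when $D$ stays away from $0$. Moreover,
\[
|k|+|k_\xi|+|k_r|/r\le C(1+1/D).
\]
(ii) $k_\xi(r,0-)-k_\xi(r,0+)\ge1/(r^2+\ell)$.\\
(iii) If $r>0$, $\xi\ne0$, $\beta\ge0$ and
\begin{equation}\label{adm}
|\beta-r/2|\le\delta\min\{\sqrt D,\,1+r\},
\end{equation}
then $\M_\beta k\ge D^{-1}\one_{\{D\le1\}}$.
\end{lemma}
\begin{proof}
We take $\delta\le1/2$, so that (\ref{adm}) implies $\beta\le\sqrt D$ and $\beta\le r+\delta$.
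Let $\Omega:=\{r^2\le2,\ |\xi|\le2\}$.

{\it Step 1: the corner.} Let
\[
k^1:=\Bigl(1-\frac{|\xi|}{r^2+\ell}\Bigr)_+^3.
\]
The jump in (ii) equals $6/(r^2+\ell)$ for $k^1$. On its support $D\le2(r^2+\ell)$.
Hence $k^1$ satisfies
\begin{equation}\label{sym}
|k|+|k_\xi|+|k_r|/r+|k_{rr}|+D^{1/2}|k_{r\xi}|+D|k_{\xi\xi}|\le C/D\quad\textrm{in}\ \Omega\setminus\{\xi=0\}.
\end{equation}
In particular, $|\M_\beta k^1|\le C/D$ there.

{\it Step 2: a local strict supersolution.}
Let $\vartheta$ be smooth, with $\vartheta=0$ on $(-\infty,-1]$, $\vartheta=1$ on $[1,\infty)$ and $\vartheta'>0$ on $(-1,1)$.
For $y\in\RN$, $r=|y|$ and $\tau\in\R$, let
\[
Z(r,\tau):=\int_\ell^1\vartheta(\tau/\lambda)\,\lambda^{N/2}G(y,\tau+2\lambda)\,\frac{d\lambda}\lambda,
\]
where the integrand is zero for $\tau\le-\lambda$. Put
\[
k^2(r,\xi):=Z\Bigl(r,-\frac2N\xi-\frac{r^2}{2N}\Bigr).
\]
With this value of $\tau$, the number $D':=r^2+|\tau|+\ell$ is comparable to $D$.

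On the support of the integrand, $\tau+2\lambda$ is comparable to $|\tau|+\lambda$.
So, for $i+j\le2$, the derivative $\partial_r^i\partial_\tau^j$ of $\vartheta(\tau/\lambda)G(y,\tau+2\lambda)$ is bounded by $C(\lambda+|\tau|+r^2)^{-(N+i+2j)/2}$.
Integration in $\lambda$ gives $|\partial_r^i\partial_\tau^jZ|\le CD^{-i/2-j}$ for $1\le i+j\le2$, and $|Z|\le C/D$ in $\Omega$.
Since $Z$ is even in $r$, we also get $|Z_r|\le Cr/D$.
Thus $k^2$ satisfies (\ref{sym}).

Next,
\[
(\partial_\tau-\Delta_y)Z=\int_\ell^1\vartheta'(\tau/\lambda)\,\lambda^{N/2}G(y,\tau+2\lambda)\,\frac{d\lambda}{\lambda^2}\ge0.
\]
If $D'\le1/4$, then the range $2D'\le\lambda\le4D'$ contributes at least $c/D$.
Hence $(\partial_\tau-\Delta_y)Z\ge c/D-C$ everywhere. The chain rule gives
\[
-k^2_{rr}-\frac{N-1}rk^2_r+rk^2_{r\xi}-\frac{r^2}4k^2_{\xi\xi}=(\partial_\tau-\Delta_y)Z.
\]
By (\ref{adm}) and (\ref{sym}), the left-hand side differs from $\M_\beta k^2$ by at most $C\delta/D+C$ in $\Omega$.
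So we can fix a large $M_1$ such that, for all small $\delta$,
\begin{equation}\label{loc}
\M_\beta(k^1+M_1k^2)\ge1/D-C\quad\textrm{in}\ \Omega\setminus\{\xi=0\}.
\end{equation}

{\it Step 3: a global strict supersolution.}
Let $\omega(\xi):=1/\cosh(\xi/4)$, so that $|\omega'|\le\omega/4$ and $|\omega''|\le\omega$.
Define the bounded function $Y(\xi)$ by $Y(0)=0$ and $Y'=-(1+\one_{\{\xi>0\}})\omega$.
Its jump in (ii) equals $1$. For $\xi\ne0$ and small $\delta$, (\ref{adm}) gives
\[
\M_\beta Y\ge|Y'|\Bigl(\frac{r\beta}2-\frac{\beta^2}4\Bigr)\ge|Y'|\Bigl(\frac{3r^2}{16}-C\delta(1+r)^2\Bigr)\ge\omega\Bigl(\frac{r^2}8-C\delta\Bigr)
\]
and
\[
\M_\beta\bigl(\omega e^{-r^2}\bigr)\ge\omega e^{-r^2}(2N-Cr^2-C\delta^2)\ge\omega(1-C'r^2).
\]
Let $k^3:=Y+\omega e^{-r^2}/(8C')$. If $\delta$ is small, then $\M_\beta k^3\ge c\omega$ for $\xi\ne0$.

Finally, let $0\le\chi\le1$ be a smooth function of $(r^2,\xi)$, supported in $\Omega$ and equal to $1$ on $\{r^2\le1,\ |\xi|\le1\}$. Put
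\[
k:=\chi\,(k^1+M_1k^2)+M_2k^3.
\]
Where the derivatives of $\chi$ do not vanish we have $D\ge1$.
So (\ref{loc}) yields $\M_\beta k\ge\chi/D-C\one_\Omega+cM_2\omega$.
If $M_2\ge1$ is large, then (i), (ii) and (iii) hold.
\end{proof}

\subsection{Superposition}
The regularization scale is adapted to the nonlinearity as follows.
\begin{lemma}\label{scale}
Let $0<\e\le1/12$, and let $\kappa$ be a positive continuous function on $\R$ with $\int\kappa\le\e^2$.
There is a smooth function $\ell:\R\to(0,\e]$ such that $|\ell'|\le1$, $|\ell''|\le C/\ell$ and, with $D:=r^2+|v-\eta|+\ell(\eta)$,
\begin{align}
&\int\frac{\kappa(\eta)}D\,d\eta\le4\e\quad\textrm{for all}\ r\ge0,\ v\in\R,\label{up}\\
&\int_{\{D\le1\}}\frac{\kappa(\eta)}D\,d\eta\ge\frac\e4\quad\textrm{if}\ r^2\le\ell(v).\label{low}
\end{align}
\end{lemma}
\begin{proof}
Let $d(\xi,\ell):=\ell+\sqrt{\xi^2+\ell^2}$ and $Q(v,\ell):=\int\kappa(\eta)\,d(v-\eta,\ell)^{-1}d\eta$.
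The function $Q$ is smooth for $\ell>0$ and strictly decreasing in $\ell$.
It is at most $\e^2/(2\ell)$, and it tends to $\infty$ as $\ell\to0$ because $\kappa(v)>0$.
So the equation $Q(v,\ell(v))=\e$ defines a smooth function with $0<\ell\le\e$.
Since $d_\ell\ge1\ge|d_\xi|$, we have $|Q_v|\le-Q_\ell$.
The second derivatives of $Q$ are bounded by $C\int\kappa d^{-3}\le-CQ_\ell/\ell$.
Implicit differentiation gives the bounds on $\ell'$ and $\ell''$.

Because $|\ell'|\le1$, the numbers $|v-\eta|+\ell(\eta)$ and $|v-\eta|+\ell(v)$ differ by a factor of at most $2$.
Also $|\xi|+\ell\le d\le2(|\xi|+\ell)$.
Hence $D\ge d(v-\eta,\ell(v))/4$, which gives (\ref{up}).
If $r^2\le\ell(v)$, then $D\le3d(v-\eta,\ell(v))$, so $\int\kappa/D\ge\e/3$.
The set $\{D>1\}$ contributes at most $\e^2$, and (\ref{low}) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Replacing $u$ by $u/m$ and $f(s)$ by $f(ms)/m$, we may assume that $m=1$.
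Let $\e>0$ be small, depending only on $N$, and let $c_0:=\e^7/2$. Put
\[
\kappa_0(v):=e^{-(1+2/N)v}f(e^v),\qquad v_0:=\log(2G(0,T)).
\]
Then $\int_{-\infty}^{v_0}\kappa_0=I(2G(0,T))\le c_0$.
So there is a positive continuous $\kappa$ with $\int_\R\kappa\le\e^2$ and $\kappa\ge\e^{-5}\kappa_0$ on $(-\infty,v_0]$.
Take $\ell$ from Lemma~\ref{scale}, and define $W:=W^1+W^2$ by
\[
W^1(r,v):=\int_\R\kappa(\eta)\,k_{\ell(\eta)}(r,v-\eta)\,d\eta,\qquad
W^2(r,v):=\e^2\ell(v)\Bigl(1-\frac r{\sqrt{\ell(v)}}\Bigr)_+^3.
\]
The role of $W^2$ is to give $\bu$ a conical tip, so that its slope never vanishes.

For all $\eta$ we have
\begin{equation}\label{Dl}
D=r^2+|v-\eta|+\ell(\eta)\ge r^2+\ell(v).
\end{equation}
By Lemma~\ref{kernel}~(i), $W^1$ is therefore $C^2$, and its derivatives may be taken under the integral sign.
The only exception is that $W^1_{vv}$ contains the additional term $-\kappa(v)[k_\xi(r,0-)-k_\xi(r,0+)]$, with $k=k_{\ell(v)}$.
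By (\ref{up}),
\[
|W^1|+|W^1_v|+|W^1_r|/r\le C\e.
\]
The function $W^2$ is $C^2$ and is supported in $\{r^2\le\ell\}$, where $\ell=\ell(v)$. It satisfies
\begin{gather}
W^2_r=-3\e^2\sqrt\ell\,\bigl(1-r/\sqrt\ell\bigr)_+^2\le0,\label{W2r}\\
|W^2|+|W^2_v|+|W^2_{rr}|+\sqrt\ell\,|W^2_{rv}|+\ell|W^2_{vv}|\le C\e^2.\label{W2}
\end{gather}
Hence Lemma~\ref{conj} applies, and the function $\beta$ in (\ref{beta}) satisfies
\begin{equation}\label{bb}
|\beta-r/2|\le C\e\bigl(r+\sqrt\ell\bigr),\qquad\beta\ge c\e^2\sqrt{r^2+\ell}.
\end{equation}
The second inequality follows from (\ref{W2r}) if $r\le\sqrt\ell/2$, and from $\beta\ge cr$ otherwise.

By (\ref{Dl}) and (\ref{bb}), condition (\ref{adm}) holds for every $\eta$.
So Lemma~\ref{kernel}~(ii), (iii) and (\ref{low}) give
\[
\M_\beta W^1\ge\frac{\beta^2\kappa(v)}{r^2+\ell}+\int_{\{D\le1\}}\frac{\kappa(\eta)}D\,d\eta\ge c\e^4\kappa(v)+\frac\e4\one_{\{r^2\le\ell\}}.
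\]
On the support of $W^2$ we have $\beta\le C\sqrt\ell$, and the term $-\frac{N-1}rW^2_r$ is nonnegative.
By (\ref{W2r}) and (\ref{W2}), it follows that $\M_\beta W^2\ge-C\e^2\one_{\{r^2\le\ell\}}$.
Thus, for small $\e$,
\[
\M_\beta W\ge c\e^4\kappa(v)\ge2\kappa_0(v)\quad\textrm{for}\ \ r>0,\ v\le v_0.
\]
For $t\ge T$ we have $\log\bu\le v_0$ and $t\bu^{2/N}\le2^{2/N}/(4\pi)\le1$.
Hence (\ref{id}) yields
\[
\partial_t\bu-\Delta\bu\ge\frac{\bu}t\kappa_0(\log\bu)\ge f(\bu)\quad\textrm{for}\ \ x\ne0,\ t\ge T.
\]

Let $g$ be a minorant with Lipschitz constant less than $\Lambda$.
Let $z$ be the $g$-solution with $z(T)=G(\cdot,T)\le\bu(T)$; it is a classical solution.
If $z>\bu$ somewhere, then for small $\e'>0$ the function $e^{-\Lambda t}(z-\bu)-\e'(|x|^2+2Nt)$ has a positive maximum on some strip $\RN\times[T,T']$.
The maximum is not attained at $x=0$, because $\beta(0,v)>0$ and so $-\bu$ has a strict convex corner there.
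At any other point it contradicts the differential inequality.
Therefore $z\le\bu\le2G$, and Lemma~\ref{comp}~(i) and (iii) complete the proof.
\end{proof}

\subsection{Nondecreasing nonlinearities}
For nondecreasing $f$ a simpler supersolution suffices. The next lemma is essentially the global existence theorem of \cite{LS21}.
\begin{lemma}\label{mono}
Let $0<\theta\le2$. If $f$ is nondecreasing near $0$ and $I(1)<\infty$, then (\ref{P}) has a positive global solution with $\|u(t)\|_\infty\to0$.
\end{lemma}
\begin{proof}
Let $\varrho(s):=\sup_{0<s'\le s}f(s')/s'$.
For small $s$, monotonicity gives $\varrho(s)\le2\int_0^{2s}f(v)v^{-2}dv$.
By Fubini's theorem $\int_0\varrho(s)s^{-1-\theta/N}ds<\infty$, that is, $\int^\infty\varrho(2G(0,t))\,dt<\infty$.
For large $T$, the function $y(t):=\exp\int_T^t\varrho(2G(0,\tau))\,d\tau$ stays in $[1,2]$ for $t\ge T$.
Then $\bu:=y(t)G(x,t)$ satisfies $\partial_t\bu+L\bu\ge f(\bu)$, and Lemma~\ref{comp} applies with $\phi=G(\cdot,T)$.
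\end{proof}

\section{Nonexistence in the divergent case}
In this section $0<\theta\le2$ and
\[
\sigma:=\min\{G(x,t)\,|\ |x|\le2,\ 1/2\le t\le1\}>0.
\]
We call a function an \emph{$(m,T)$-profile} if it is radially nonincreasing and has the form
\[
z_0(x)=\int G(x-y,T-\tau)\,d\mu(y,\tau),
\]
where $\mu\ge0$ is a measure of mass $m$ supported in $\{|y|\le T^{1/\theta},\ 0\le\tau\le T/2\}$.
Such a profile satisfies
\begin{equation}\label{prof}
z_0\ge\sigma mT^{-\gamma}\quad\textrm{on}\ B(T^{1/\theta}).
\end{equation}
The following lemma says that crossing a dyadic range of levels produces mass in proportion to the integral of $f$ over that range.
\begin{lemma}\label{step}
There are $c_2\in(0,1)$ and $K>1$ with the following property.
Let $u$ be a global solution such that $u(T)$ dominates an $(m,T)$-profile. Put
\[
s:=\sigma mT^{-\gamma},\qquad a:=Ts^{-2}\int_{s/2}^sf,\qquad m':=m\bigl(1+c_2\min\{a,1\}\bigr).
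\]
Then $u(T')$ dominates an $(m',T')$-profile for every $T'\ge KT$.
\end{lemma}
\begin{proof}
The rescaling $u\mapsto m^{-1}T^\gamma u(T^{1/\theta}x,Tt)$, with the corresponding change of $f$, preserves $a$.
So we may assume that $m=T=1$ and $s=\sigma$.
Take a minorant $g$ supported in $[\sigma/2,\sigma]$ with $A:=\int g\ge\sigma^2a/2$, and let $H(v):=\int_0^vg$.
Let $z_0$ be the profile and $\mu$ its measure, and let $z$ be the $g$-solution with $z(1)=z_0$.
Write
\[
z=h+w,\qquad h(t):=S(t-1)z_0,\qquad X(t):=\int_1^t\!\!\int_{\RN}g(z)\,dxd\tau.
\]
Then $w\ge0$ and $\|w(t)\|_1=X(t)$.
By the form of $z_0$, for $t\ge1$ we have
\[
\|\partial_th\|_\infty+\|\partial_th\|_2\le C,\qquad\|h(t)\|_\infty\le Ct^{-\gamma}.
\]
Fix $t_1=t_1(N,\theta)>1$ such that $h(t_1)\le\sigma/4$.

The function $w$ solves $\partial_tw+Lw=g(z)$ with $w(1)=0$, and $g(z)\in L^2(\RN\times(1,t_1))$.
Hence $\partial_tw,Lw\in L^2(\RN\times(1,t_1))$ and
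\[
\int_1^{t_1}\!\!\int g(z)\,\partial_tw\,dxdt=\int_1^{t_1}\|\partial_tw\|_2^2\,dt+\frac12\|L^{1/2}w(t_1)\|_2^2\ge0.
\]
It follows that
\begin{equation}\label{energy}
\int H(z(t_1))\,dx-\int H(z_0)\,dx\ge\int_1^{t_1}\!\!\int g(z)\,\partial_th\,dxdt\ge-CX(t_1).
\end{equation}
By (\ref{prof}), $\int H(z_0)\ge A|B(1)|$.
On the other hand, $H(z(t_1))\le A$, and this function vanishes unless $w(t_1)\ge\sigma/4$.
So Chebyshev's inequality gives $\int H(z(t_1))\le4AX(t_1)/\sigma$.
From (\ref{energy}) we now obtain
\[
X(t_1)\ge\frac{A|B(1)|}{C+4A/\sigma}\ge c_2\min\{a,1\}
\]
with some $c_2\in(0,1)$.

Choose $t_*\in[1,t_1]$ with $X(t_*)=c_2\min\{a,1\}$.
For $t\le t_*$, the function $z(t)$ is radially nonincreasing and has mass at most $2$.
So $\{z(t)\ge\sigma/2\}$, and hence the support of $g(z(t))$, lies in a ball $B(R_1)$ with $R_1=R_1(N,\theta)\ge1$.
Let $K:=\max\{2t_1,R_1^\theta\}$.
For $T'\ge K$ we have $u(T')\ge S(T'-t_*)z(t_*)$.
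The right-hand side is an $(m',T')$-profile, with the measure $\mu+g(z)\one_{[1,t_*]}(\tau)\,dyd\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that $u$ is a global solution which does not invade.
We have $u(R^\theta)\ge\sigma mR^{-N}\one_{B(R)}$, and we take this instant as the new origin of time.
With $m_*:=\sigma|B(1)|m$, it follows that $u(T)$ dominates an $(m_*,T)$-profile for every $T\ge R^\theta$.

Let $c_1:=\sigma^2|B(1)|$ and $\lambda:=c_1mR^{-N}=\sigma m_*R^{-N}$. For $j\ge0$ put
\[
s_j:=2^{-j}\lambda,\qquad b_j:=s_j^{-2-1/\gamma}\int_{s_j/2}^{s_j}f.
\]
Then $I(\lambda)\le C\sum_jb_j$.
Fix an integer $n$ with $2^{n/\gamma}\ge K$, and let $i\in\{0,\dots,n-1\}$.
Starting from $m_i:=m_*$, define for $j=i,i+n,i+2n,\dots$
\[
T_j:=\Bigl(\frac{\sigma m_j}{s_j}\Bigr)^{1/\gamma},\qquad a_j:=(\sigma m_j)^{1/\gamma}b_j,\qquad m_{j+n}:=m_j\bigl(1+c_2\min\{a_j,1\}\bigr).
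\]
We have $T_i\ge R^\theta$, $T_{j+n}\ge KT_j$ and $a_j=T_js_j^{-2}\int_{s_j/2}^{s_j}f$.
By Lemma~\ref{step} and induction, $u(T_j)$ dominates an $(m_j,T_j)$-profile.
Since $u$ does not invade, (\ref{prof}) and Lemma~\ref{nuc} give $a_j<C_*$.
Therefore
\[
m_{j+n}^{-1/\gamma}\le m_j^{-1/\gamma}(1-ca_j)=m_j^{-1/\gamma}-c\sigma^{1/\gamma}b_j.
\]
Summing over $j$ and then over $i$, we obtain $I(\lambda)\le Cm^{-1/\gamma}$.
This proves the theorem with $C_1:=C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
If $I(1)<\infty$, then there is a positive global solution tending to zero uniformly.
For $\theta=2$ this is Theorem~\ref{A} with $m=1$ and large $T$, and otherwise it is Lemma~\ref{mono}.
If $I(1)=\infty$, then every nontrivial global solution invades by Theorem~\ref{B}.
The three assertions now follow from Lemma~\ref{grow}.
\end{proof}

\begin{remark}\label{ODE}
In \cite{LS21} the dichotomy is also shown to be equivalent to blow-up of all positive solutions of $y'=f(y)-\gamma y/t$, for arbitrary initial times $t_0>0$.
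This remains true for every nondecreasing locally Lipschitz $f$ with $f(0)=0$ and (\ref{F2}).
Indeed, since $y'\ge-\gamma y/t$, we have
\[
\frac d{dt}\bigl(t^{-1}y^{-1/\gamma}\bigr)=-\frac{f(y)}{\gamma t\,y^{1+1/\gamma}}\le\frac{f(y)\,y'}{\gamma^2y^{2+1/\gamma}}.
\]
So $I(1)=\infty$ forces $y$ to stay above some $\e>0$.
As $\inf_{s\ge\e}f(s)/s>0$, a global solution would satisfy $y'\ge f(y)/2$ for large $t$, which is impossible.
If $I(1)<\infty$, then $\bu(0,t)$ from Lemma~\ref{mono} is a global supersolution of the ODE.
\end{remark}

\section{Failure of the test for diffusions of low order}
Let $0<\theta<(N+2)/(N+1)$. Choose $\theta'$ and $Q$ such that
\begin{equation}\label{Q}
\max\{1,\theta\}<\theta'<\frac{N+2}{N+1},\qquad N+2<Q<\frac{\theta'}{\theta'-1}.
\end{equation}
This is possible, since $\theta'<(N+2)/(N+1)$ is equivalent to $\theta'/(\theta'-1)>N+2$.
In this section constants may also depend on $\theta'$ and $Q$.

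We show that a spike of width $r^Q$ produces mass of order $r^{N+2}$, which is much more than its integral.
Let $e_1$ be a unit vector.
\begin{lemma}\label{pin}
There are $K,c_3,r_0>0$ with the following property.
Let $0<r\le r_0$ and $h(x,t):=G(x,1+t)/G(re_1,1)$, and assume that $f\ge2K$ on $[1-r^Q,1]$.
Then every global solution with $\phi\ge h(0)$ satisfies $u(1)\ge(1+c_3r^{N+2})h(1)$.
\end{lemma}
\begin{proof}
Write $A:=r^Q$ and $h_0:=h(\cdot,0)$. For $r\le1$ we have $A\le r^2$, $h_0\ge1$ on $B(r)$, and
\[
\|Lh_0\|_\infty\le C_2,\qquad h_0(0)\le1+C_2r^2.
\]
Let $K:=C_2+2$, and fix $M\ge1$ with $\gamma M/(4K)\ge C_2+2$.
Let $\psi$ be smooth and bounded with bounded derivatives, with $\psi(x)=|x|^2$ for $|x|\le1$ and $\psi\ge1$ elsewhere.
Since $\theta<2$, we can fix $\rho>0$ such that $\psi_\rho(x):=\rho^2\psi(x/\rho)$ satisfies $M\|L\psi_\rho\|_\infty\le1$.
We take $r_0\le\rho/2$ and define
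\[
P(x,t):=h_0(x)+M\bigl(r^2-\psi_\rho(x)\bigr)-Kt.
\]

Let $\Xi_0$ be smooth and convex, with $\Xi_0=0$ on $(-\infty,0]$ and $\Xi_0'=1$ on $[1,\infty)$. Put
\[
\Xi(p):=A\,\Xi_0\Bigl(\frac{p-1+A}A\Bigr),\qquad\Phi(p):=p-\Xi(p),\qquad\underline u:=\Phi(P).
\]
The function $\Phi$ is concave and nondecreasing.
It equals $p$ for $p\le1-A$, and it takes values in $[1-A,1]$ for $p\ge1-A$.
Since $\Phi\le1\le h_0$ on $B(r)$ and $P(0)\le h_0$ outside $B(r)$, we have $\underline u(0)\le h_0$.

For $t\ge0$, the function $\Xi(P)$ vanishes outside $B(2r)$.
In $B(2r)$ we have $|\nabla P|\le Cr$ and $|\nabla^2P|\le C$.
Hence
\[
|\Xi(P)|\le Cr^2,\qquad|\nabla\Xi(P)|\le Cr,\qquad|\nabla^2\Xi(P)|\le Cr^{2-Q}.
\]
So the second differences of $\Xi(P)$ with increment $y$ are bounded by $Cr^2$, and also by
\[
C(r|y|)^{2-\theta'}\bigl(r^{2-Q}|y|^2\bigr)^{\theta'-1}=Cr^{\theta'-Q(\theta'-1)}|y|^{\theta'}.
\]
Insert these bounds in the singular integral for $L$.
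By (\ref{Q}) we obtain $|L\Xi(P)|\le1$ if $r_0$ is small. Therefore
\[
\partial_t\underline u+L\underline u=-K\Phi'(P)+LP-L\Xi(P)\le K\bigl(1-\Phi'(P)\bigr)\le K\one_{\{P>1-A\}}.
\]
Take a minorant $g$ with $g\ge K$ on $[1-A,1]$.
The right-hand side is at most $g(\underline u)$, so $u\ge\underline u$ by Lemma~\ref{comp}.

Let $t_1:=Mr^2/(2K)$, which is small with $r_0$.
On $B(r/2)$ we have $P(t_1)\ge1$, and hence $u(t_1)\ge1-r^2$.
On the other hand,
\[
h(x,t_1)\le h_0(0)(1+t_1)^{-\gamma}\le(1+C_2r^2)(1-\gamma t_1/2)\le1-2r^2.
\]
Since $u\ge h$ everywhere, we get $u(t_1)\ge h(t_1)+r^2\one_{B(r/2)}$.
By (\ref{Gtail}), $S(1-t_1)\one_{B(r/2)}\ge c_3r^Nh(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Fix $\alpha$ with $1/Q<\alpha<1/(N+2)$, and let $r_j:=j^{-\alpha}$ and $s_j:=2^{-\gamma j}$.
Take $0\le\zeta\in C_c^\infty(\R)$ with $\zeta=1$ on $[-1,0]$, and define
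\[
f(s):=s^{2+1/\gamma}+\sum_{j\ge j_0}(\log j)\,s_j^{1+1/\gamma}\,\zeta\Bigl(\frac{s/s_j-1}{r_j^Q}\Bigr).
\]
For large $j_0$ the terms of the sum have disjoint supports in $(0,1)$, and their derivatives tend to zero uniformly as $j\to\infty$.
Hence $f\in C^1[0,\infty)$, and (\ref{F1}) and (\ref{F2}) hold.
Since $\alpha Q>1$, we have $I(1)\le1+C\sum_jr_j^Q\log j<\infty$.

Suppose that $u$ is a nontrivial global solution.
By (\ref{Gtail}) there is $m_*>0$ such that $u(t)\ge m_*G(\cdot,t)$ for $t\ge1$.
Let $j_1$ be large and $m_{j_1}:=m_*$. For $j\ge j_1$, define $m_{j+1}$ and $T_j$ by
\[
m_{j+1}:=(1+c_3r_j^{N+2})m_j,\qquad m_jT_j^{-\gamma}G(r_je_1,1)=s_j.
\]
Then $T_{j_1}\ge1$, $T_{j+1}\ge2T_j$ and $T_js_j^{1/\gamma}\ge cm_j^{1/\gamma}$.

We claim that $u(T_j)\ge m_jG(\cdot,T_j)$ for all $j\ge j_1$. This is true for $j=j_1$; suppose it is true for $j$.
The function $s_j^{-1}u(T_j^{1/\theta}x,T_j(1+t))$ solves (\ref{P}) with the nonlinearity $v\mapsto T_jf(s_jv)/s_j$.
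On $[1-r_j^Q,1]$ this nonlinearity is at least $cm_*^{1/\gamma}\log j$, which exceeds $2K$ because $j_1$ is large.
Lemma~\ref{pin} with $r=r_j$ gives $u(2T_j)\ge m_{j+1}G(\cdot,2T_j)$, and the claim follows for $j+1$.

In particular, $u(T_j)\ge s_j$ on $B(R_j)$ with $R_j:=r_jT_j^{1/\theta}$. Moreover,
\[
R_j^\theta s_j^{-2}\int_0^{s_j}f\ge r_j^{\theta+Q}\,T_js_j^{1/\gamma}\ge cr_j^{\theta+Q}m_j^{1/\gamma}.
\]
Since $\alpha(N+2)<1$, the sequence $m_j$ grows faster than every power of $j$.
So the right-hand side tends to infinity, and $u$ invades by Lemma~\ref{nuc}.
This contradicts Lemma~\ref{grow}~(ii).
\end{proof}

\section{Summary and conjectures}
For the classical heat equation with a continuous nonnegative source, the integral $\int_0^1f(s)s^{-2-2/N}ds$ alone decides whether a positive solution can die out (Theorems~\ref{A} and \ref{B}).
For fractional diffusion, divergence of $I(1)$ always forces invasion.
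Convergence gives decaying solutions when $f$ is nondecreasing near zero, but not for general $f$ when $\theta<(N+2)/(N+1)$ (Theorem~\ref{D}).

The range $(N+2)/(N+1)\le\theta<2$ with nonmonotone $f$ is not settled here.
Heuristically, for $\theta>1$ a spike of width $A$ holds the maximum of the solution on a ball of radius $A^{1-1/\theta}$, and so it produces mass of order $A^{(N+2)(1-1/\theta)}$.
This is $O(A)$ exactly when $\theta\ge(N+2)/(N+1)$, which suggests that the exponent in Theorem~\ref{D} is optimal.
\begin{conjecture}
Let $(N+2)/(N+1)<\theta<2$. If $f$ satisfies (\ref{F1}) and $I(1)<\infty$, then (\ref{P}) has a positive global solution with $\|u(t)\|_\infty\to0$.
\end{conjecture}

\end{document}
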